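\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cG}{\check G}
\newcommand{\cg}{\check{\mathfrak g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{principle}{Principle}
\numberwithin{equation}{section}

\title[A Langlands dual formula for signatures]{A Langlands Dual Formula for Signatures and Unitarity for Real Reductive Groups}
\author{Claude}
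\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a closed formula, in terms of the Langlands dual group, for the signature characters of representations of a real reductive group. The signature of a standard module is the value at $q=-1$ of the distribution of an explicit random loop in the dual group over $\mathbb F_q(\!(t)\!)$. For groups with a compact Cartan subgroup, this describes the whole unitary dual by identities between the values of point-counting polynomials at $q=1$ and $q=-1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a quasi-split connected reductive group over $\RR$ and let $\cG$ be its Langlands dual group. Much of the representation theory of $G(\RR)$ and its inner forms can be expressed in terms of $\cG$. Irreducible admissible representations are classified by Langlands parameters \cite{Langlands}, and their characters are computed by perverse sheaves on a space of such parameters \cite{VoganIC4,ABV}. Unitarity is the exception. Arthur's parameters account for part of the unitary dual (see \cite{AIMV}), but they miss the complementary series. To our knowledge, no description of the whole unitary dual in terms of $\cG$ has been given.

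What is known in general is an algorithm. It suffices to treat real infinitesimal characters \cite[Theorem 16.10]{Knapp}. In that case Vogan showed that the signature of an invariant form is an integer combination of $K$-characters of tempered representations \cite{Vogan1984}. Adams, van Leeuwen, Trapa and Vogan showed how to find the coefficients \cite{ALTV}. One shrinks the continuous parameter to zero, computes Kazhdan--Lusztig--Vogan polynomials at each reducibility point on the way, and starts again with each composition factor that appears. Davis and Vilonen expressed the outcome as a parity condition on the Hodge filtration \cite{DV}. From the lowest piece of that filtration, Davis and Mason-Brown deduced the FPP conjecture \cite{FPP}, which says where to look for unitary representations. Inside the fundamental parallelepiped one still has to run the recursion, and for $E_8$ there are $696{,}729{,}600$ alcoves to consider \cite{Miller}.

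In this paper we solve the recursion in closed form. The answer lives on the dual side and can be summarized as follows.

\begin{principle}
The $K$-multiplicities and the signatures of a representation of $G(\RR)$ are given by one and the same count of points in $\cG(\mathbb F_q(\!(t)\!))$, evaluated at $q=1$ and at $q=-1$ respectively.
\end{principle}

\subsection{The signature formula}\label{subsec:statement}

Fix a pinning of $\cG$ with maximal torus $T$, roots $\Phi$ and root subgroups $u_\beta$. Write ${}^LG=\cG\sqcup\cG\delta$ and $\mf a=X_*(T)\otimes\RR$. A \emph{parameter} is a triple $\varphi=(\mu,x,\nu)$, with $\mu\in X_*(T)$, $x\in\cG\delta$ normalizing $T$, and $\nu\in\mf a$, such that
\[ x\mu=-\mu,\qquad x\nu=\nu,\qquad x^2=\mu(-1).\]
It defines the Langlands parameter $z\mapsto (z/|z|)^\mu|z|^{2\nu}$, $j\mapsto x$, with infinitesimal character
\[\lambda=\mu/2+\nu.\]
Every Langlands parameter with real infinitesimal character is conjugate to one of these. It is tempered when $\nu=0$. We put $\varphi_s=(\mu,x,s\nu)$ for $s\ge0$.

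The component group $A_\varphi$ of the centralizer of $\varphi$ is an elementary abelian $2$-group. Fix a Whittaker datum. Each character $\tau$ of $A_\varphi$ gives a standard module $I(\varphi,\tau)$ for a pure inner form of $G$, with Langlands quotient $J(\varphi,\tau)$. This classifies the irreducible representations with real infinitesimal character of all pure inner forms \cite[Theorems 1.18 and 10.11]{ABV}.

Each $J(\varphi,\tau)$ has a $c$-invariant Hermitian form, that is, one invariant under $K$ and the compact form of $\mf g$. We normalize it to be positive on the lowest $K$-types \cite[\S10]{ALTV}. Its signature character $\sig J(\varphi,\tau)$ is the formal sum of $K$-types with coefficients $p-p'$, where $(p,p')$ is the signature on the multiplicity space. For small $\epsilon>0$ the modules $I(\varphi_{1\pm\epsilon},\tau)$ are irreducible, and we write $\sig I_\pm(\varphi,\tau)$ for their signature characters. If $I(\varphi,\tau)$ is itself irreducible, both equal its signature character. Identities between such characters are understood in the direct sum over all pure inner forms.

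Now let $k$ be a finite field with $q$ elements, which we take to be \emph{large} in the sense of \S\ref{subsec:fields}. Put $E=k(\!(t)\!)$ and $\cO=k[\![t]\!]$, and write $\bar g(t)=g(-t)$. The group $\cG(E)$ acts on
\[ X=\{g\in\cG(E)\delta \mid g\bar g=1\}\qquad\text{by}\qquad h\cdot g=hg\bar h^{-1}.\]
Each $a\in A_\varphi$ determines a $k$-form $x_a$ of $x$ by Lang's theorem, with $x_1=x$, and hence a point
\[ g_{\varphi,a}=t^\mu x_a\in X.\]
Let $\gamma$ be a tempered parameter, taken up to conjugacy, and let $b\in A_\gamma$. We say that a point of $X$ has \emph{type} $(\gamma,b)$ if it lies in $\cG(\cO)\cdot g_{\gamma,b}$. The type is unique (Lemma \ref{lem:types}). It records the elementary divisors of a loop and its leading coefficient.

Let $N_\lambda\subset\cG(E)$ be the finite group generated by the elements
\[ u_{-\beta}(c\,t^{-m}),\qquad \beta\in\Phi,\quad m\in\ZZ,\quad 0<m<\beta(\lambda),\quad c\in k.\]
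The \emph{random loop} attached to $(\varphi,a)$ is $h\cdot g_{\varphi,a}$, with $h$ uniformly distributed in $N_\lambda$.

One normalization remains. The involution $\sigma\colon Z\mapsto\Ad(t^\mu x)\bar Z$ of $\cg(\!(t)\!)$ preserves the span of the spaces $t^{-m}\cg_{-\beta}$ with $\max(0,\beta(\mu))<m<\beta(\lambda)$. Let $n(\varphi)$ be the dimension of its $(-1)$-eigenspace there, and set
\[ e(\varphi)=n(\varphi)+\frac18\Big(\sum_{\beta\in\Phi}|\beta(\mu)|-\tr(x\mid\cg)\Big).\]
For a module with parameter $\varphi$ we write $\Sig=\exp(-\pi i\,e(\varphi))\sig$.

\begin{thm}[Signature formula]\label{thm:main}
Let $\varphi$ be a parameter and let $a\in A_\varphi$. The random loop always has a type. The probability that its type is $(\gamma,b)$ is $W_{\varphi,a}^{\gamma,b}(q)$, for a Laurent polynomial $W_{\varphi,a}^{\gamma,b}\in\QQ[q^{\pm1}]$ independent of $k$. Moreover,
\[ \sum_{\tau}\tau(a)\,\Sig I_-(\varphi,\tau)=\sum_{(\gamma,b)}W_{\varphi,a}^{\gamma,b}(-1)\sum_{\rho}\rho(b)\,\Sig J(\gamma,\rho),\]
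where $\tau$ and $\rho$ run over the characters of $A_\varphi$ and $A_\gamma$.
\end{thm}

For example, let $G=\mathrm{SL}_2$ and $\varphi=(0,\delta,\lambda)$ with $1<\beta(\lambda)<3$. The random loop is $u_{-\beta}(2c/t)\delta$, with $c$ uniform in $k$. With probability $q^{-1}$ its type is that of the tempered spherical principal series $I_0$. Otherwise its type is that of the first pair of discrete series $D^\pm$. The theorem gives the familiar identity $\sig I=\sig I_0+2\sig D^++2\sig D^-$.

Now fix $\lambda$, and let $\xi$ run over the pairs $(\varphi',\tau')$ with infinitesimal character $\lambda$, up to conjugacy. Let $P_{(\varphi,\tau),\xi}(q)$ be the Poincar\'e polynomials of the stalks of the simple perverse sheaves on the parameter space of \cite{ABV} (see \S\ref{subsec:ABV}). They form a unitriangular matrix. So for each tempered pair $\pi=(\gamma,\rho)$ there are unique $M_{\xi,\pi}\in\QQ[q^{\pm1}]$ such that
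\begin{equation}\label{eq:M}
\sum_{b\in A_\gamma}\rho(b)\,W^{\gamma,b}_{\varphi,a}(q)=\sum_\xi M_{\xi,\pi}(q)\sum_\tau\tau(a)\,P_{(\varphi,\tau),\xi}(q)
\end{equation}
for all $(\varphi,a)$ with infinitesimal character $\lambda$. In other words, $M_{\xi,\pi}$ is the coefficient of the perverse sheaf attached to $\xi$ in the function on the left. For given $\xi$, only finitely many $M_{\xi,\pi}$ are nonzero.

Suppose that $J(\xi)$ is a representation of a pure inner form with a compact Cartan subgroup. The Cartan involution is then $\Ad(z)$ for a central element $z$ of $K$. For $\xi=(\varphi,\tau)$, let $\varepsilon(\xi)$ be the scalar by which $z$ acts on a chosen lowest $K$-type of $J(\xi)$. Put $\eta(\xi)=\varepsilon(\xi)\exp(-\pi i\,e(\varphi))$.

\begin{thm}[Unitarity criterion]\label{thm:unitarity}
For every $\xi$,
\[ J(\xi)|_K=\sum_\pi M_{\xi,\pi}(1)\,J(\pi)|_K\qquad\text{and}\qquad \Sig J(\xi)=\sum_\pi M_{\xi,\pi}(-1)\,\Sig J(\pi).\]
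If $J(\xi)$ is a representation of a group with a compact Cartan subgroup, then it is unitary if and only if
\[ \eta(\pi)\,M_{\xi,\pi}(-1)=\eta(\xi)\,M_{\xi,\pi}(1)\]
for every tempered representation $J(\pi)$ of that group with real infinitesimal character.
\end{thm}

The only Kazhdan--Lusztig--Vogan polynomials in this criterion are those at the infinitesimal character of $J(\xi)$ itself.

Nothing is lost by working with pure inner forms. Let $G'$ be any connected reductive $\RR$-group with an anisotropic maximal torus $S$, and let $Z$ be its center. The center of $G''=(G'\times S)/Z$ is $S$, and $H^2(\RR,S)=0$. Hence $G''$ is a pure inner form of a quasi-split group. Every irreducible representation of $G'(\RR)$ occurs in the restriction of one of $G''(\RR)$, and one is unitary if and only if the other is. So Theorem \ref{thm:unitarity} applies to all groups with a compact Cartan subgroup. These include $\mathrm{Sp}(2n,\RR)$, $\mathrm U(p,q)$, $\mathrm{Sp}(p,q)$, $\mathrm{SO}^*(2n)$, $\mathrm{SO}(p,q)$ for $pq$ even, and all real forms of $G_2$, $F_4$, $E_7$ and $E_8$.

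\subsection{Earlier work and limitations}

Our representation-theoretic input is the wall-crossing theorem of \cite{ALTV}, combined with Vogan duality. The new step is to show that the random loop obeys the same recursion. For this we use the contracting slices of Kazhdan and Lusztig \cite{KL}.

The closest precedent for a closed formula is Yee's alcove path formula for signatures of Verma modules \cite{Yee}, later related to Hall--Littlewood polynomials at $q=-1$ by Lariviere and Yee \cite{LY}. On the side of $G$, Davis and Mason-Brown use an action of the affine Hecke algebra to compare Hodge filtrations \cite{DMB}. The idea that real Langlands parameters are loops fixed by a rotation appears in the work of Ben-Zvi and Nadler \cite{BZN}, and in another form in Scholze's geometrization of the real local Langlands correspondence \cite{Scholze}.

Theorem \ref{thm:unitarity} is a formula and a criterion. It does not give a list of the unitary representations. The signature formulas hold for all $G$, but without a compact Cartan subgroup the passage from $c$-invariant to invariant forms needs a twisted version, which we do not prove. We do not treat nonlinear groups. In view of \cite{DV1,DV}, we expect that the polynomials $M_{\xi,\pi}$ compute the Hodge filtration and not only its parity. This is neither proved nor used here.

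\section{Langlands parameters and signatures}

In this section, we state the known results that we need. We fix a Euclidean norm on $\mf a$ invariant under the Weyl group and $\delta$. For any parameter, $|\lambda|^2=|\mu|^2/4+|\nu|^2$.

\subsection{The geometric parameter space}\label{subsec:ABV}

For $\lambda\in\mf a$, let $\cG_\lambda$ be the subgroup of $\cG$ generated by $T$ and the root subgroups with $\alpha(\lambda)\in\ZZ$. Let $P_\lambda$ be its parabolic subgroup defined by $\alpha(\lambda)\geq0$. Set
\[ Y_\lambda=\{y\in\cG\delta\mid y^2=\exp(2\pi i\lambda)\}.\]
This variety is smooth, and its connected components are $\cG_\lambda$-conjugacy classes. The geometric parameter space of \cite{ABV} is $\cG\times^{P_\lambda}Y_\lambda$.

The $P_\lambda$-orbits on $Y_\lambda$ correspond to the conjugacy classes of parameters with infinitesimal character $\lambda$. The orbit $O_\varphi$ attached to $\varphi$ is that of $x\exp(\pi i\lambda)$, and its stabilizer has component group $A_\varphi$ \cite[Proposition 6.17 and Lemma 7.5]{ABV}. We write $c(\varphi)$ for the codimension of $O_\varphi$ in its component. We write $\varphi'\succeq\varphi$ if $O_\varphi\subset\overline{O_{\varphi'}}$.

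For $\xi=(\varphi',\tau')$, let $\cF_\xi$ be the intersection complex which restricts on $O_{\varphi'}$ to the local system $\tau'$ in degree $0$. Its odd cohomology sheaves vanish \cite{LV}. We put $c(\xi)=c(\varphi')$ and
\[ P_{(\varphi,\tau),\xi}(q)=\sum_i\big[\mathcal H^{2i}(\cF_\xi)|_{O_\varphi}:\tau\big]\,q^i.\]

\subsection{Wall crossing for signatures}

Let $\varphi$ be a parameter. Call $\beta\in\Phi$ \emph{real} if $x\beta=\beta$, \emph{imaginary} if $x\beta=-\beta$, and \emph{complex} otherwise. (The names refer to the corresponding root of $G$.) If $\beta$ is real, then $x$ acts on $\cg_{\pm\beta}$ by a sign $s_\beta$. The parity condition for reducibility at $\beta(\lambda)=m\in\ZZ$ is $s_\beta(-1)^m=-1$.

The \emph{orientation number} $\omega(\varphi)$ of \cite[Definition 20.5]{ALTV} is the sum of the following two numbers:
\begin{itemize}
\item the number of unordered pairs $\{\beta,x\beta\}$ of complex roots whose values on $\lambda$ are both positive and non-integral;
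\item the number of real roots $\beta$ such that $\beta(\lambda)$ is positive and non-integral and $s_\beta(-1)^{\lceil\beta(\lambda)\rceil}=-1$.
\end{itemize}

For $s>0$ the modules $I(\varphi_s,\tau)$ are induced from a fixed tempered representation, twisted by $s\nu$. Their signature is constant on intervals of irreducibility. Let $\sig_r$ be the signature character of the Jantzen form on the $r$-th layer of the Jantzen filtration at $s=1$. Then \cite{Vogan1984}
\begin{equation}\label{eq:jantzen}
\sig I_+(\varphi,\tau)=\sum_r\sig_r,\qquad \sig I_-(\varphi,\tau)=\sum_r(-1)^r\sig_r.
\end{equation}

\begin{thm}\label{thm:input}
Let $\xi=(\varphi',\tau')$.
\begin{enumerate}
\item The multiplicity $p_r$ of $J(\xi)$ in the $r$-th Jantzen layer of $I(\varphi,\tau)$ is the coefficient of $q^{(c(\varphi)-c(\varphi')-r)/2}$ in $P_{(\varphi,\tau),\xi}$.
\item If $p_r\ne0$, then $\omega(\varphi)-\omega(\varphi')$ is even, and the contribution of $J(\xi)$ to $\sig_r$ is
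\[(-1)^{(\omega(\varphi)-\omega(\varphi'))/2+(c(\varphi)-c(\varphi')-r)/2}\,p_r\,\sig J(\xi).\]
\end{enumerate}
\end{thm}

Part (1) combines the Jantzen conjecture \cite{BB}, in the form given in \cite[\S\S18--19]{ALTV}, with Vogan duality (\cite{VoganIC4}, \cite[Chapters 15--17]{ABV}). Part (2) is \cite[Theorem 20.6]{ALTV}. A geometric proof is in \cite{DV1}.

We also need three standard facts.

\begin{enumerate}
\item[(F1)] At $s=0$ the induced module is the direct sum of the $J(\varphi_0,\rho)$, over the characters $\rho$ of $A_{\varphi_0}$ that pull back to $\tau$ under $A_\varphi\to A_{\varphi_0}$. This is the compatibility of the Langlands correspondence with parabolic induction (\cite[Proposition 26.4]{ABV}, \cite{Shelstad}). Each summand contains a lowest $K$-type of $I(\varphi,\tau)$. Hence $\sig I(\varphi_s,\tau)=\sum_\rho\sig J(\varphi_0,\rho)$ for small $s>0$ \cite[\S21]{ALTV}.
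\item[(F2)] If $\varphi'\succeq\varphi$ and $O_{\varphi'}\neq O_\varphi$, then $|\nu'|<|\nu|$, and so $|\mu'|>|\mu|$. Indeed, $P_{(\varphi,1),(\varphi',1)}\ne0$, so $J(\varphi',1)$ is a composition factor of $I(\varphi,1)$, and \cite[IV.4.13]{BW} applies.
\item[(F3)] An irreducible tempered representation with real infinitesimal character has a unique lowest $K$-type, which determines it \cite{Vogan2007}. Hence the $K$-characters of these representations are linearly independent, and so are their signature characters.
\end{enumerate}

\section{Loops in the dual group}

In this section, we realize $Y_\lambda$ inside the space of loops $X$ and find the wall-crossing law of the random loop.

\subsection{Affine roots}

An affine root is a pair $\mathbf a=(\alpha,n)\in\Phi\times\ZZ$. Its root subgroup is $\{u_\alpha(ct^n)\}$, and its value at $\lambda\in\mf a$ is $\mathbf a(\lambda)=n-\alpha(\lambda)$.

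The map $h\mapsto t^\lambda ht^{-\lambda}$ identifies $\cG_\lambda$ with the group of loops generated by $T$ and the root subgroups with $\mathbf a(\lambda)=0$. Under this identification $P_\lambda$ consists of the loops in $\cG_\lambda$ with no pole at $t=0$. The injective map
\[ y\longmapsto t^\lambda\,y\exp(-\pi i\lambda)\,t^{-\lambda}\]
takes $x\exp(\pi i\lambda)$ to $t^\mu x$. It carries conjugation by $\cG_\lambda$ to the action $h\cdot g=hg\bar h^{-1}$. We use it to identify $Y_\lambda$ with the union of the $\cG_\lambda$-orbits of the loops $t^\mu x$, for parameters with $\mu/2+\nu=\lambda$.

The stabilizer of $g=t^\mu x$ is the fixed group of the involution $\sigma(h)=g\bar hg^{-1}$. This involution acts on affine roots by
\[\sigma(\alpha,n)=(x\alpha,\;n-\alpha(\mu)).\]
It preserves both $\mathbf a(\lambda)$ and $\alpha(\nu)$.

Call $\mathbf a$ \emph{polar} if $\mathbf a(0)<0$ and $(\sigma\mathbf a)(0)<0$. The polar roots are the pairs $(-\beta,-m)$ with $m>\max(0,\beta(\mu))$. For such a root $m\ge\beta(\mu)/2+1$. Therefore
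\begin{equation}\label{eq:polar}
\text{if $\mathbf a=(-\beta,-m)$ is polar and $\mathbf a(\lambda)\geq0$, then $\beta(\nu)\geq1$.}
\end{equation}

Let $\mf u\subset\cg(\!(t)\!)$ be a $\sigma$-stable subspace spanned, topologically, by affine root spaces and a subspace of $\Lie(T)[\![t]\!]$. Put $\mf u^+=\mf u\cap\cg[\![t]\!]$. Since $\mf u^\sigma+\mf u^+$ contains $\sigma\mf u^+$, we have
\begin{equation}\label{eq:quotient}
\mf u/(\mf u^\sigma+\mf u^+)\;\cong\;\text{the $(-1)$-eigenspace of $\sigma$ on the polar root spaces of $\mf u$}.
\end{equation}

For $\mf u=\Lie\cG_\lambda$, the left side is the normal space to $O_\varphi$. So $c(\varphi)$ is the dimension of the $(-1)$-eigenspace on the polar roots with $\mathbf a(\lambda)=0$. By definition, $n(\varphi)$ is the analogous dimension for $\mathbf a(\lambda)>0$. Together with \eqref{eq:polar}, this gives
\begin{equation}\label{eq:e}
e(\varphi_{1-\epsilon})=e(\varphi),\qquad e(\varphi_{1+\epsilon})=e(\varphi)+c(\varphi),\qquad n(\varphi_s)=0\ \text{ for small }s\ge0.
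\end{equation}

The next lemma shows that the orientation number is absorbed by the normalization $e$.

\begin{lem}\label{lem:count}
The number $e(\varphi)+c(\varphi)+\omega(\varphi)/2$ depends only on the connected component of $Y_\lambda$ containing $O_\varphi$.
\end{lem}

\begin{proof}
For $b\geq0$, put $F(b)=b/2$ if $b\in\ZZ$ and $F(b)=\lfloor b\rfloor/2+1/4$ otherwise. We claim that
\begin{equation}\label{eq:count}
n+c+\frac\omega2+\frac18\sum_{\beta\in\Phi}|\beta(\mu)|-\frac18\tr(x\mid\cg)=\sum_{\beta\in\Phi/\pm1}F(|\beta(\lambda)|)-\frac18\tr(\sigma\mid\Lie\cG_\lambda).
\end{equation}
The right side is constant on $\cG_\lambda$-orbits, so the claim implies the lemma. The Cartan subalgebra contributes equally to the two traces. We compare the remaining contributions for each orbit of $\langle x,-1\rangle$ on $\Phi$.

\emph{Imaginary roots $\pm\beta$.} An automorphism of $\mf{sl}_2$ that exchanges the two root spaces is an involution. So $x^2=\mu(-1)$ acts trivially on $\cg_\beta$, and $b=|\beta(\lambda)|=|\beta(\mu)|/2$ is an integer. Both sides receive $b/2$.

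\emph{Complex roots $\pm\beta,\pm x\beta$.} Choose $\beta$ with $\beta(\nu)\ge0$ and $d=\beta(\mu)\geq0$. Put $b=(x\beta)(\lambda)$, so that $\beta(\lambda)=b+d\geq0$. The contribution to $n+c$ is the number of integers in $(0,b]$. The contribution to $\omega$ is $1$ if $b$ is positive and non-integral, and $0$ otherwise. The left side therefore receives
\[
\begin{cases} b+d/2 & \text{if }b\in\ZZ_{\geq0},\\ \lfloor b\rfloor+1/2+d/2&\text{if }b>0,\ b\notin\ZZ,\\ d/2&\text{if }b<0.\end{cases}
\]
In each case this equals $F(b+d)+F(|b|)$.

\emph{Real roots $\pm\beta$.} Put $b=|\beta(\lambda)|$ and $s=s_\beta$. The contribution to $n+c$ is the number of integers $m\in(0,b]$ with $s(-1)^m=-1$. The trace of $x$ contributes $-s/4$.

If $b\notin\ZZ$, then $n+c+\omega/2$ receives $(\lfloor b\rfloor+1)/2$ when $s=1$, and $\lfloor b\rfloor/2$ when $s=-1$. In both cases the total is $F(b)$. If $b\in\ZZ$, the total is $\lceil b/2\rceil-1/4$ when $s=1$, and $\lfloor b/2\rfloor+1/4$ when $s=-1$. In both cases this is $F(b)-s(-1)^b/4$. It agrees with the right side, because $\sigma$ acts by $s(-1)^b$ on the two corresponding root spaces of $\cG_\lambda$.
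\end{proof}

We can now put the signature recursion in a convenient form. We write $\Sig I_\pm(\varphi,\tau)$ for $\Sig I(\varphi_{1\pm\epsilon},\tau)$. For $I_-$ this agrees with the notation of Theorem \ref{thm:main}, by \eqref{eq:e}.

\begin{prop}\label{prop:sigwall}
For all $(\varphi,\tau)$,
\begin{align*}
\Sig I_-(\varphi,\tau)&=\sum_\xi P_{(\varphi,\tau),\xi}(-1)\,\Sig J(\xi),\\
\Sig I_+(\varphi,\tau)&=\sum_\xi(-1)^{c(\xi)}P_{(\varphi,\tau),\xi}(-1)\,\Sig J(\xi).
\end{align*}
\end{prop}

\begin{proof}
If $\nu=0$, then $O_\varphi$ is open by \eqref{eq:polar}, and there is nothing to prove. Otherwise we use \eqref{eq:jantzen} and Theorem \ref{thm:input}. For $\xi=(\varphi',\tau')$, the coefficient of $\sig J(\xi)$ in $\sig I_+(\varphi,\tau)$ is
\[(-1)^{(\omega(\varphi)-\omega(\varphi'))/2}P_{(\varphi,\tau),\xi}(-1).\]
Only layers with $r\equiv c(\varphi)-c(\varphi') \pmod 2$ contain $J(\xi)$. So its coefficient in $\sig I_-(\varphi,\tau)$ has the extra factor $(-1)^{c(\varphi)-c(\varphi')}$.

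When $P_{(\varphi,\tau),\xi}\neq0$, Lemma \ref{lem:count} gives an equality of integers
\[ \tfrac12(\omega(\varphi)-\omega(\varphi'))+c(\varphi)-c(\varphi')=e(\varphi')-e(\varphi).\]
This proves the first formula. The second follows from it and $e(\varphi_{1+\epsilon})=e(\varphi)+c(\varphi)$.
\end{proof}

\subsection{Finite fields and types}\label{subsec:fields}

Fix $B>0$ and consider only parameters with $|\lambda|\le B$. Up to conjugation by $T$, there are finitely many pairs $(\mu,x)$ with $|\mu|\leq2B$. We fix representatives for them. As $\lambda$ varies, only finitely many groups of loops $P_\lambda\subset\cG_\lambda$ and varieties of loops $Y_\lambda$ occur.

We spread all these objects out over a finitely generated subring of $\CC$. We then reduce to a finite residue field $k_0$ of large odd characteristic. This preserves the orbits, their closure relations and component groups, and the stalks of the $\cF_\xi$ \cite[\S6]{BBD}. We call $k$ \emph{large} if it is an extension of $k_0$ of sufficiently divisible degree. For such $k$ we may assume the following.
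\begin{itemize}
\item Frobenius acts trivially on all the groups $A_\varphi$.
\item Any two of our representatives that lie in one geometric orbit lie in one rational orbit.
\item Normalize Frobenius to act trivially on the stalk of $\cF_{(\varphi',\tau')}$ at $t^{\mu'}x'$. Then all its eigenvalues on $\mathcal H^{2i}(\cF_{(\varphi',\tau')})$ at each $t^\mu x$ are $q^i$ \cite{LV}.
\end{itemize}

Let $L\subset\cG$ be the centralizer of $\mu$ and $\nu$. It is connected and contained in $P_\lambda$. For $a\in A_\varphi$, choose $l\in L(\bar k)$ such that $l^{-1}\mathrm{Fr}(l)$ centralizes $x$ and represents $a$. Set $x_a=lxl^{-1}$, so that $g_{\varphi,a}=l\cdot t^\mu x$. We use the same choice for all $\varphi_s$ with $s>0$. At $s=0$ it represents the image of $a$ in $A_{\varphi_0}$, which we again denote by $a$.

By Lang's theorem, the points $g_{\varphi,a}$ represent the $P_\lambda(k)$-orbits on $Y_\lambda(k)$. The trace of Frobenius on $\cF_\xi$ at $g_{\varphi,a}$ is
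\[ f_\xi(\varphi,a;q)=\sum_\tau\tau(a)\,P_{(\varphi,\tau),\xi}(q).\]
Conjugation by $l$ preserves $\cg[\![t]\!]$ and the gradings by $\lambda$ and $\nu$. So the dimension counts based on \eqref{eq:quotient} remain valid when $\sigma$ is replaced by the involution attached to $g_{\varphi,a}$.

\begin{lem}\label{lem:types}
For tempered $\gamma$, taken up to conjugacy, and $b\in A_\gamma$, the orbits $\cG(\cO)\cdot g_{\gamma,b}$ are pairwise distinct.
\end{lem}

\begin{proof}
By Lang's theorem, the pairs $(\gamma,b)$ label distinct $\cG(k)$-conjugacy classes of pairs $(\mu,x)$. Suppose that $h\cdot t^\mu x=t^{\mu'}x'$ with $h\in\cG(\cO)$. By the Cartan decomposition we may assume $\mu'=\mu$. Then
\[ h_1:=t^{-\mu}ht^\mu=x'\bar hx^{-1}\in\cG(\cO).\]
It follows that $h(0)$ and $h_1(0)$ lie in the two opposite parabolic subgroups defined by $\mu$, and that they have the same Levi component $l$. Conjugation by $x$ exchanges these parabolic subgroups, and $x'x^{-1}$ centralizes $\mu$. So the Levi component of $h_1(0)=x'h(0)x^{-1}$ is $x'lx^{-1}$. Hence $x'=lxl^{-1}$, where $l\in\cG(k)$ centralizes $\mu$.
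\end{proof}

\subsection{Wall crossing for the random loop}

Let $\cU_\lambda\subset\cG(E)$ be the pro-unipotent radical of the parahoric subgroup at $\lambda$. It is generated by $T(1+t\cO)$ and the root subgroups with $\mathbf a(\lambda)>0$. It is normalized by $\cG_\lambda(k)$, and each of its elements is uniquely a product of an element of $\cU_\lambda\cap\cG(\cO)$ and an element of $N_\lambda$.

For $y\in Y_\lambda(k)$, let $w_\lambda(y)$ be the distribution of the $\cG(\cO)$-orbit of $h\cdot y$, where $h$ is Haar-distributed in $\cU_\lambda$. This is a finitely supported probability measure on $\cG(\cO)\backslash X$. By the factorization above, $w_\lambda(g_{\varphi,a})$ is the distribution of the orbit of the random loop. The group $P_\lambda(k)$ lies in $\cG(\cO)$ and normalizes $\cU_\lambda$, so the function $w_\lambda$ is $P_\lambda(k)$-invariant.

Fix $\varphi$ and $a$. Put $g=g_{\varphi,a}$ and $\lambda_\pm=\lambda\pm\epsilon\nu$, and let $\sigma$ be the involution attached to $g$. Let $R_\pm\subset\cG_\lambda$ be the unipotent group generated by the root subgroups with $\mp\alpha(\nu)>0$. Both groups are $\sigma$-stable, and $\cU_{\lambda_\pm}=\cU_\lambda\rtimes R_\pm(k)$. Hence
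\begin{equation}\label{eq:average}
w_{\lambda_\pm}(g)=\frac1{|R_\pm(k)|}\sum_{r\in R_\pm(k)}w_\lambda(r\cdot g).
\end{equation}

\begin{lem}\label{lem:easy}
We have $w_{\lambda_-}(g)=w_\lambda(g)$. If $n(\varphi)=0$, then $w_\lambda(g)$ is the point mass at the orbit of $g$.
\end{lem}

\begin{proof}
Let $U$ be $R_-(k)$ for the first assertion and $\cU_\lambda$ for the second. Let $\mf u$ be its Lie algebra. In both cases $\mf u=\mf u^\sigma+\mf u^+$ by \eqref{eq:quotient}. In the first case this holds because $R_-$ has no polar roots, by \eqref{eq:polar}.

Filter $U$ by the values of $\alpha(\nu)$ in the first case and of $\mathbf a(\lambda)$ in the second. This gives $\sigma$-stable normal subgroups whose successive quotients are the graded pieces of $\mf u$, compatibly with $U\cap\cG(\cO)$. Since $U$ is a pro-$p$ group with $p$ odd, the $\sigma$-fixed elements of each quotient lift to $\sigma$-fixed elements. Successive approximation gives $U=(U\cap\cG(\cO))\,U^\sigma$.

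The group $U^\sigma$ fixes $g$, so $U\cdot g=(U\cap\cG(\cO))\cdot g$. This proves the second assertion. The first follows from \eqref{eq:average}, because $R_-(k)\cap\cG(\cO)\subset P_\lambda(k)$.
\end{proof}

\begin{lem}\label{lem:slice}
The set $R_+(k)\cdot g$ is contained in the union of the orbits $O_{\varphi'}$ with $\varphi'\succeq\varphi$. The average over $r\in R_+(k)$ of the trace of Frobenius on $\cF_\xi$ at $r\cdot g$ is
\[ q^{-c(\xi)}f_\xi(\varphi,a;q^{-1}).\]
\end{lem}

\begin{proof}
Let $V=R_+\cdot g\subset Y_\lambda$. The stabilizer $R_+^\sigma$ is connected. So $V$ is an affine space, $V(k)=R_+(k)\cdot g$, and the average in question is the average over $V(k)$.

Choose an $x$-fixed cocharacter $\nu'$ of $T$ on which every root has the same sign as on $\nu$. It is central in $L$, so it fixes $g$. It takes values in $P_\lambda$, and its inverse contracts $V$ to $g$. Thus every orbit that meets $V$ has $g$ in its closure, which is the first assertion.

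By \eqref{eq:polar}, every polar root of $\cG_\lambda$ is a root of $R_+$. So \eqref{eq:quotient} shows that the action map $P_\lambda\times V\to Y_\lambda$ is smooth at $(1,g)$. Its smooth locus is open and stable under $P_\lambda$ and the contraction. Hence the map is smooth everywhere.

If $\cF_\xi|_V=0$, then both sides of the formula vanish. Otherwise, by smoothness and equivariance, $\cF_\xi|_V$ is a shifted intersection complex whose support has dimension $d=\dim V-c(\xi)$. The underlying local system is self-dual, because it is given by a quadratic character. So the Verdier dual of $\cF_\xi|_V$ is $\cF_\xi|_V[2d](d)$.

Let $i$ be the inclusion of $g$ in $V$. The contraction lemma \cite{KL,Braden} gives
\[ R\Gamma_c(V,\cF_\xi|_V)\cong i^!(\cF_\xi|_V)\cong(i^*\cF_\xi)^\vee[-2d](-d).\]
Frobenius acts on the $\tau$-part of $\mathcal H^{2j}(\cF_\xi)_g$ with eigenvalues $\tau(a)q^j$, and $\tau(a)=\pm1$. By the Grothendieck--Lefschetz formula, the sum of the traces over $V(k)$ is therefore $q^df_\xi(\varphi,a;q^{-1})$. Now divide by $q^{\dim V}$.
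\end{proof}

\section{Proof of the signature formula}

Let $\mathcal T$ be the $\QQ$-vector space with basis the types $[\gamma,b]$. Define a linear map $\Theta$ on $\mathcal T$ by
\[\Theta[\gamma,b]=\sum_\rho\rho(b)\,\Sig J(\gamma,\rho).\]
We prove the following statement, which contains Theorem \ref{thm:main}.

\begin{thm}\label{thm:body}
For every $(\varphi,a)$ there is an element $W(\varphi,a;q)\in\mathcal T[q^{\pm1}]$ such that:
\begin{enumerate}
\item $w_\lambda(g_{\varphi,a})=W(\varphi,a;|k|)$ for every large $k$;
\item $W(\varphi,a;1)=[\varphi_0,a]$;
\item $\Theta\,W(\varphi,a;-1)=\sum_\tau\tau(a)\Sig I_-(\varphi,\tau)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\nu=0$, we take $W=[\varphi,a]$, by \eqref{eq:e} and Lemma \ref{lem:easy}. In general we fix a bound $|\lambda|\leq B$ and argue by descending induction on $|\mu|$, which takes finitely many values.

Let $\nu\neq0$, and write $\lambda_s=\mu/2+s\nu$. Let $s_1<\dots<s_m$ be the values $s\in(0,1)$ at which $\alpha(\lambda_s)\in\ZZ$ for some root $\alpha$ with $\alpha(\nu)\neq0$. Put $s_0=0$ and $s_{m+1}=1$.

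On each open interval $(s_i,s_{i+1})$ the group $N_{\lambda_s}$ is constant. There $c(\varphi_s)=0$, so $I(\varphi_s,\tau)$ is irreducible, and both its signature and $e(\varphi_s)$ are constant. By Lemma \ref{lem:easy} and \eqref{eq:e}, the measure $w_{\lambda_s}(g_{\varphi,a})$ and the character $\Sig I_-(\varphi_s,\tau)$ are in fact constant on the half-open interval $(s_i,s_{i+1}]$. We prove the theorem for $\varphi_s$ on these intervals in turn.

For small $s>0$ we have $n(\varphi_s)=0$ and $e(\varphi_s)=e(\varphi_0)$. By Lemma \ref{lem:easy}, statements (1) and (2) hold with $W=[\varphi_0,a]$. By (F1),
\[\sum_\tau\tau(a)\Sig I(\varphi_s,\tau)=\sum_\rho\rho(a)\Sig J(\varphi_0,\rho)=\Theta[\varphi_0,a],\]
which is (3).

It remains to pass from $s_i$ to $s_i+\epsilon$. To simplify notation, replace $\varphi$ by $\varphi_{s_i}$. We may assume that the theorem holds for $\varphi$ and all $a$. By (F2) and the induction on $|\mu|$, it then holds for all $\varphi'\succeq\varphi$.

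Let $\xi$ run over the pairs $(\varphi',\tau')$ with $\varphi'\succeq\varphi$. The square matrix $\big(f_\xi(\varphi',a';q)\big)$ is block triangular, with character tables on the diagonal. So it is invertible over $\QQ[q]$. Define $m_\xi\in\mathcal T[q^{\pm1}]$ by
\begin{equation}\label{eq:expand}
W(\varphi',a';q)=\sum_\xi f_\xi(\varphi',a';q)\,m_\xi(q)\qquad(\varphi'\succeq\varphi,\ a'\in A_{\varphi'}).
\end{equation}
By (3) and the first formula of Proposition \ref{prop:sigwall},
\[\Theta\,W(\varphi',a';-1)=\sum_\xi f_\xi(\varphi',a';-1)\,\Sig J(\xi).\]
Inverting the matrix at $q=-1$, we obtain
\begin{equation}\label{eq:theta}
\Theta\,m_\xi(-1)=\Sig J(\xi).
\end{equation}

By (1) and \eqref{eq:expand}, on the union of the orbits $O_{\varphi'}$ with $\varphi'\succeq\varphi$, the function $w_\lambda$ is the combination of the trace functions of the $\cF_\xi$ with coefficients $m_\xi(q)$. So \eqref{eq:average} and Lemma \ref{lem:slice} show that (1) holds for $\varphi_{1+\epsilon}$, with
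\[ W(\varphi_{1+\epsilon},a;q)=\sum_\xi q^{-c(\xi)}f_\xi(\varphi,a;q^{-1})\,m_\xi(q).\]
At $q=1$ this equals $W(\varphi,a;1)$, by \eqref{eq:expand}. This proves (2). At $q=-1$, equation \eqref{eq:theta} gives
\[\Theta\,W(\varphi_{1+\epsilon},a;-1)=\sum_\xi(-1)^{c(\xi)}f_\xi(\varphi,a;-1)\,\Sig J(\xi).\]
By the second formula of Proposition \ref{prop:sigwall}, the right side is $\sum_\tau\tau(a)\Sig I_+(\varphi,\tau)$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitarity}]
Apply \eqref{eq:expand} and \eqref{eq:theta} on all of $Y_\lambda$. Comparing with \eqref{eq:M}, we see that $M_{\xi,(\gamma,\rho)}$ is the image of $m_\xi$ under the linear form that sends $[\gamma,b]$ to $\rho(b)$ and the other types to $0$. So \eqref{eq:theta} is the formula for $\Sig J(\xi)$.

For the $K$-character, define $\Theta'[\gamma,b]=\sum_\rho\rho(b)J(\gamma,\rho)|_K$. The restriction of $I(\varphi_s,\tau)$ to $K$ does not depend on $s$. So Theorem \ref{thm:body}(2), (F1) and Theorem \ref{thm:input}(1) give
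\[\Theta'\,W(\varphi,a;1)=\sum_\tau\tau(a)\,I(\varphi,\tau)|_K=\sum_\xi f_\xi(\varphi,a;1)\,J(\xi)|_K.\]
Inverting the matrix at $q=1$ gives $\Theta'm_\xi(1)=J(\xi)|_K$, as required. By (F3), $M_{\xi,\pi}(\pm1)=0$ unless $J(\pi)$ and $J(\xi)$ are representations of the same pure inner form.

Now suppose that this form has a compact Cartan subgroup, and let $\langle\,,\rangle_c$ be the $c$-invariant form on $J(\xi)$. Then $\varepsilon(\xi)^{-1}\langle z\,\cdot\,,\cdot\,\rangle_c$ is the invariant Hermitian form that is positive on the chosen lowest $K$-type \cite[\S11]{ALTV}. Write $S(\xi)$ for its signature character. Let $z$ act on $K$-characters by multiplying each $K$-type by its eigenvalue. Then
\[z\cdot\Sig J(\xi)=\eta(\xi)\,S(\xi).\]
Tempered representations are unitary, so $S(\pi)=J(\pi)|_K$ for tempered $\pi$. Hence
\[\eta(\xi)\,S(\xi)=\sum_\pi\eta(\pi)\,M_{\xi,\pi}(-1)\,J(\pi)|_K.\]
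The representation $J(\xi)$ is unitary if and only if $S(\xi)=J(\xi)|_K$. By (F3), this holds if and only if $\eta(\pi)M_{\xi,\pi}(-1)=\eta(\xi)M_{\xi,\pi}(1)$ for all $\pi$.
\end{proof}

\section{Spherical principal series}

We finish by working out the criterion in a classical case. Let $G$ be split with a compact Cartan subgroup, and let $\varphi=(0,\delta,\lambda)$. Assume that no root takes an odd integer value on $\lambda$. Then $A_\varphi$ is trivial, $O_\varphi$ is open, and $I(\varphi,1)$ is an irreducible spherical principal series. The random loop is $h\bar h^{-1}\delta$.

\begin{cor}\label{cor:spherical}
The representation $I(\varphi,1)$ is unitary if and only if $q+1$ divides $W_{\varphi,1}^{\gamma,b}(q)$ for every type $(\gamma,b)\neq(\varphi_0,1)$.
\end{cor}

\begin{proof}
Let $\xi=(\varphi,1)$ and $\pi_0=(\varphi_0,1)$. Since $O_\varphi$ is open, \eqref{eq:M} reads
\[M_{\xi,(\gamma,\rho)}=\sum_b\rho(b)\,W_{\varphi,1}^{\gamma,b}.\]
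By Theorem \ref{thm:body}(2), $M_{\xi,\pi}(1)=0$ for $\pi\ne\pi_0$. So for these $\pi$ the criterion says that $M_{\xi,\pi}(-1)=0$. By Fourier inversion on each $A_\gamma$, this is the stated condition.

It remains to check that the condition at $\pi_0$ always holds. The group $N_\lambda$ is $\sigma$-stable, so the random loop has type $(\varphi_0,1)$ exactly when $h=\bar h$. Thus $M_{\xi,\pi_0}=q^{-n(\varphi)}$. Both lowest $K$-types are trivial, so $\eta(\xi)=(-1)^{n(\varphi)}\eta(\pi_0)$, as needed.
\end{proof}

Suppose further that $\lambda$ is dominant and that $\beta(\lambda)<2$ for all roots. The spaces $\cg_{-\beta}$ with $\beta(\lambda)>1$ then span an abelian subalgebra $\mf i$. The random loop is $\exp(2Z/t)\delta$, with $Z$ uniform in $\mf i(k)$. A calculation in $\mathrm{SL}_2$ shows that its elementary divisors are given by the Dynkin cocharacter of $Z$. So the polynomials $W$ count the points of $\mf i$ in nilpotent classes.

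Let $\cG=G_2$, with short simple root $\alpha_1$ and long simple root $\alpha_2$. Suppose that
\[(2\alpha_1+\alpha_2)(\lambda)<1<(3\alpha_1+\alpha_2)(\lambda).\]
Then $\mf i$ is the standard representation of a root subgroup $\mathrm{SL}_2$. Its $q^2-1$ nonzero points all have the same type, so $I(\varphi,1)$ is unitary. If instead only the highest root exceeds $1$ on $\lambda$, there are $q-1$ nonzero points, and $I(\varphi,1)$ is not unitary. Together with the case $\mf i=0$, this accounts for the two open regions of the spherical unitary dual of $G_2(\RR)$ drawn in \cite[Figure 1]{FPP}.

Now let $\Phi$ be irreducible and simply laced, with highest root $\beta_0$. The intersection of $\mf i$ with the minimal nilpotent orbit is a union of Borel orbits, one for each $\beta$ with $\beta(\lambda)>1$. The orbit attached to $\beta$ has $(q-1)q^{\mathrm{ht}\beta_0-\mathrm{ht}\beta}$ points. So Corollary \ref{cor:spherical} shows that unitarity forces
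\[\sum_{\beta(\lambda)>1}(-1)^{\mathrm{ht}\beta}=0.\]
This is the balance condition coming from Crisan's formula for the signature on the reflection representation (see \cite{Ciubotaru}). Theorem \ref{thm:unitarity} supplies all the remaining conditions, for every irreducible representation with real infinitesimal character.

\begin{thebibliography}{99}

\bibitem{ABV} J. Adams, D. Barbasch and D. Vogan, \emph{The Langlands classification and irreducible characters for real reductive groups}, Progr. Math. 104, Birkh\"auser, 1992.

\bibitem{AIMV} J. Adams, A. Ionov, L. Mason-Brown and D. Vogan, \emph{The unitarity of Arthur packets for real reductive groups}, arXiv:2606.01609.

\bibitem{ALTV} J. Adams, M. van Leeuwen, P. Trapa and D. Vogan, \emph{Unitary representations of real reductive groups}, Ast\'erisque 417 (2020).

\bibitem{BB} A. Beilinson and J. Bernstein, \emph{A proof of Jantzen conjectures}, Adv. Soviet Math. 16 (1993).

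\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BZN} D. Ben-Zvi and D. Nadler, \emph{Loop spaces and representations}, Duke Math. J. 162 (2013).

\bibitem{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{Braden} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).

\bibitem{Ciubotaru} D. Ciubotaru, \emph{Generic spherical unitary dual for Chevalley groups over local fields}, arXiv:2608.05767.

\bibitem{FPP} D. Davis and L. Mason-Brown, \emph{The FPP conjecture for real reductive groups}, arXiv preprint, 2024.

\bibitem{DMB} D. Davis and L. Mason-Brown, \emph{Hodge theory, intertwining functors, and the Orbit Method for real reductive groups}, arXiv:2503.14794.

\bibitem{DV1} D. Davis and K. Vilonen, \emph{Mixed Hodge modules and real groups}, arXiv:2202.08797.

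\bibitem{DV} D. Davis and K. Vilonen, \emph{Unitary representations of real groups and localization theory for Hodge modules}, arXiv:2309.13215.

\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).

\bibitem{Knapp} A. Knapp, \emph{Representation theory of semisimple groups}, Princeton Univ. Press, 1986.

\bibitem{Langlands} R. Langlands, \emph{On the classification of irreducible representations of real algebraic groups}, Math. Surveys Monogr. 31, Amer. Math. Soc., 1989.

\bibitem{LY} J. Lariviere and W. L. Yee, \emph{Signature characters of invariant Hermitian forms on irreducible Verma modules and Hall--Littlewood polynomials}, Math. Z. (2019).

\bibitem{LV} G. Lusztig and D. Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. 71 (1983).

\bibitem{Miller} S. D. Miller, \emph{Non-unitarity outside the fundamental parallelepiped}, arXiv:2608.11355.

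\bibitem{Scholze} P. Scholze, \emph{Geometrization of the real local Langlands correspondence}, preprint.

\bibitem{Shelstad} D. Shelstad, \emph{Tempered endoscopy for real groups III: inversion of transfer and $L$-packet structure}, Represent. Theory 12 (2008).

\bibitem{VoganIC4} D. Vogan, \emph{Irreducible characters of semisimple Lie groups IV: character-multiplicity duality}, Duke Math. J. 49 (1982).

\bibitem{Vogan1984} D. Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. 120 (1984).

\bibitem{Vogan2007} D. Vogan, \emph{Branching to a maximal compact subgroup}, in Harmonic analysis, group representations, automorphic forms and invariant theory, World Scientific, 2007.

\bibitem{Yee} W. L. Yee, \emph{The signature of the Shapovalov form on irreducible Verma modules}, Represent. Theory 9 (2005).

\end{thebibliography}

\end{document}
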